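\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ddc}{\sqrt{-1}\partial\bar\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

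\title{Compactness of isospectral K\"ahler metrics\\ on non-ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that on a compact K\"ahler surface of nonnegative Kodaira dimension, the K\"ahler metrics in a fixed class with a prescribed Laplace spectrum form a compact set in the $C^\infty$ topology. Only the spectrum on functions is used. No bound on the curvature, the injectivity radius or the Sobolev constant is assumed. On complex tori and compact ball quotients, the class need not be fixed.
\end{abstract}
\tableofcontents

\section{Introduction}

The Laplace spectrum does not determine a closed Riemannian manifold. Osgood--Phillips--Sarnak \cite{OPS} showed that in real dimension two it does confine the metric to a $C^\infty$-compact set, modulo diffeomorphisms. The isospectral compactness problem asks whether this persists in higher dimensions. Dimension three was recently settled by Li--Wu--Zhou \cite{LWuZ}, building on Anderson \cite{And}. In dimension four the problem is open. We solve it for every K\"ahler class on every complex surface which is not rational or ruled.

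Throughout, fix the spectrum $\Lambda=(0=\lambda_0<\lambda_1\le\cdots)$ of $-\Delta$ on the functions of some closed connected Riemannian four-manifold, listed with multiplicity. It determines the coefficients in
\[
 \sum_i e^{-t\lambda_i}\sim(4\pi t)^{-2}(a_0+a_1t+a_2t^2+\cdots),\qquad t\downarrow0 .
\]
For any metric with spectrum $\Lambda$, the volume is $V=a_0$, and
\begin{equation}\label{eq:a2}
 a_1=\frac16\int_MR\,dV,\qquad a_2=\int_M\Q\,dV,\qquad
 \Q:=\frac1{360}\Bigl(2|W|^2+2|\Ric_0|^2+\frac{29}6R^2\Bigr).
\end{equation}
Here $R$, $\Ric_0$ and $W$ are the scalar, trace-free Ricci and Weyl curvatures. Thus $\Q$ is a positive definite quadratic form in $\Rm$, and $\Lambda$ bounds $\int_M|\Rm|^2dV$.

\head{Difficulties in the critical dimension.}
This integral is scale invariant in dimension four, so its bound allows curvature to concentrate. The higher coefficients do not help directly, because their leading terms can be cancelled by nonlinear terms of the same scaling. There are three degenerations to exclude. A region of small volume may collapse, or may be attached through a narrow neck. Topology may shrink to a point and produce an orbifold. Finally, curvature energy may be lost at a point where the limit is a manifold. We exclude the first by the spectrum and the K\"ahler identities, the second by the fixed class and a pluricanonical form, and the third by the spectrum again.

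\head{The main theorems.}

\begin{theorem}[Isospectral compactness]\label{thm:main}
Let $(M,J)$ be a compact connected K\"ahler surface of nonnegative Kodaira dimension, and let $\mathcal K$ be a compact subset of its K\"ahler cone. The K\"ahler metrics on $(M,J)$ with spectrum $\Lambda$ and class in $\mathcal K$ form a compact set in the $C^\infty$ topology.
\end{theorem}

The theorem applies to K3 surfaces, tori, Enriques and bielliptic surfaces, properly elliptic K\"ahler surfaces, surfaces of general type, and all their blow-ups. No diffeomorphisms are needed. The proof also gives the following variants.

\begin{theorem}[Varying classes and ruled surfaces]\label{thm:var}
\leavevmode
\begin{enumerate}[label=\textup{(\Roman*)}]
\item Let $(M,J)$ be of general type. Suppose that it has a K\"ahler metric of nonpositive holomorphic sectional curvature, or that it has no curve of negative self-intersection. Then the set of all its K\"ahler metrics with spectrum $\Lambda$ is $C^\infty$-compact.
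\item The K\"ahler metrics with spectrum $\Lambda$ on two-dimensional complex tori, with arbitrary lattice and class, form a $C^\infty$-compact set modulo diffeomorphisms.
\item Let $(M,J,\hat\omega)$ be any compact connected K\"ahler surface and let $B<\infty$. The K\"ahler forms $\omega=\hat\omega+\ddc\varphi$ with spectrum $\Lambda$ and Aubin functional $I(\varphi):=\int_M\varphi\,(\hat\omega^2-\omega^2)\le B$ form a $C^\infty$-compact set.
\end{enumerate}
\end{theorem}

Part (I) covers compact ball quotients and very general surfaces of degree at least five in $\mathbb{CP}^3$. We do not know whether the bound on $I$ can be dropped on ruled surfaces, or whether the class may approach the boundary of the K\"ahler cone in Theorem~\ref{thm:main}. In those cases our method does not exclude orbifold limits. The general Riemannian problem remains open.

\head{Outline of the proof of Theorem~\ref{thm:main}.}
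\step{The Sobolev inequality.}
On every closed manifold we bound the integral of the logarithm of the diagonal heat kernel from below, with an error involving only $\int|\Ric|^2$. The bound agrees with the heat trace through its first two terms. Comparing them gives a Faber--Krahn inequality for the $N$-th Dirichlet eigenvalue, where $N$ depends on $\Lambda$. This still allows a few pieces attached by narrow necks. An $L^4$ gradient inequality special to K\"ahler metrics removes them (Theorem~\ref{thm:sob}).

\step{Comparison with a fixed metric.}
The $L^{2/m}$ norm of an $m$-canonical form does not depend on the metric. With the Sobolev inequality, this bounds the entropy and then the K\"ahler potential. In fixed coordinates, the metric and its inverse are then bounded in every $L^p$, and two derivatives of the metric are bounded in a scale-invariant norm (Proposition~\ref{prop:coord}).

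\step{Continuity of $a_2$.}
A sequence $g_j$ now has a weak limit $g$, which is not yet known to be continuous or bounded. We subtract from a local spectral density its entire linear part in the metric. The remainder obeys a quadratic estimate on ellipsoids adapted to $g$, and its integral is still a spectral invariant. It follows that $a_2=\int\Q(g)\,dV_g$, so no energy is lost (Theorem~\ref{thm:noloss}). The higher heat invariants then give smooth convergence.

\head{Relation to earlier work.}
Conformal classes on three-manifolds were treated by Brooks--Perry--Yang \cite{BPY} and Chang--Yang \cite{CY}. Brooks--Perry--Petersen \cite{BPP} and Zhou \cite{Zhou} proved compactness under curvature hypotheses. For conformal classes in dimension four, Chen--Xu \cite{CX} and Liu--Wang \cite{LW} proved compactness under further curvature assumptions, and Xu \cite{Xu} studied weak limits. Our last step, from absence of concentration to smooth bounds, is the usual one in this subject; compare \cite{BPP,LWuZ}.

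Compactness in a K\"ahler class is known under pointwise bounds on the Ricci or scalar curvature together with a bound on $I$ or on the entropy \cite{CDH,CC}. Li--Wang--Zheng \cite{LWZ} showed, for the Calabi flow, that a Sobolev inequality and bounded potentials confine bubbles to coordinate balls. Section~\ref{sec:class} is a quantitative form of that principle for metrics satisfying no equation. The role of non-ruledness parallels the Matsusaka--Mumford theorem \cite{MM}. Lemma~\ref{lem:kahler} is related to the fact that ALE K\"ahler manifolds have one end \cite{HL}.

The Fisher tensor of the heat kernel, used in Section~\ref{sec:sob}, is studied in \cite{CK,Han}. Heat kernel lower bounds under integral Ricci hypotheses go back to Dai--Wei \cite{DW}. In Section~\ref{sec:a2}, the subtracted linear term is a form factor in the sense of Barvinsky--Vilkovisky \cite{BV}, and the ellipsoids play the part of Caffarelli's sections \cite{Caf}.

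\head{Organization of the paper.}
Section~\ref{sec:prelim} recalls standard estimates. Sections~\ref{sec:sob}, \ref{sec:class} and~\ref{sec:a2} carry out the three steps above. Section~\ref{sec:end} proves Theorems~\ref{thm:main} and~\ref{thm:var}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation and constants}
We write $\Delta=\dv\nabla$ and $P_t=e^{t\Delta}$, with kernel $H_t(x,y)$. The volume of a set is $|U|$, the mean of a function is $\bar u$, and $\|u\|_{H^1}^2=\|\nabla u\|_2^2+\|u\|_2^2$. On a K\"ahler surface, $dV=\omega^2/2$ and $\Delta u=2\tr_\omega\ddc u$. The Euclidean metric is $\delta$. Positive constants $C,c$ depend only on $\Lambda$ and on the data in the statement being proved.

\subsection{Consequences of a Sobolev inequality}
Suppose that a closed four-manifold satisfies
\begin{equation}\label{eq:sob}
 \|u\|_4^2\le S\|u\|_{H^1}^2 .
\end{equation}
Then so does $\mu g$ for each constant $\mu\ge1$. With constants depending only on $S$, one has for $0<t,r\le1$ \cite{Dav,SC}
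\begin{equation}\label{eq:gauss}
 H_t(x,y)\le Ct^{-2}e^{-d(x,y)^2/5t},\quad |B(x,r)|\ge cr^4,\quad
 \|u\|_\infty\le C(\|\nabla u\|_8+\|u\|_8).
\end{equation}
Suppose also that the spectrum is $\Lambda$. If $u$ vanishes on half of the volume, then $\|u\|_2^2\le2\lambda_1^{-1}\|\nabla u\|_2^2$. For such $u$ we get the scale-invariant inequality
\begin{equation}\label{eq:sob0}
 \|u\|_4^2\le S_0\|\nabla u\|_2^2,\qquad S_0:=S(1+2/\lambda_1).
\end{equation}
If $\bar h=0$, then \eqref{eq:gauss} and the spectral gap give $\|P_th\|_1\le Ce^{-\lambda_1t}\|h\|_1$. Integrating in $t$ with $h=\Delta u$ yields
\begin{equation}\label{eq:green}
 \|u-\bar u\|_1\le C\|\Delta u\|_1 .
\end{equation}

\subsection{Higher heat invariants}
For $k\ge3$, the number $(-1)^ka_k$ is a combination of $\int|\nabla^{k-2}R|^2$ and $\int|\nabla^{k-2}\Ric|^2$ with positive coefficients, plus terms at least cubic in the curvature \cite{BGO}. The Bianchi identity and integration by parts give
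\begin{equation}\label{eq:gilkey}
 \int|\nabla^{k-2}\Rm|^2\le C_k|a_k|+C_k\sum\int\prod_{i=1}^r|\nabla^{l_i}\Rm|,
\end{equation}
where $r\ge3$, $\sum_i(l_i+2)=2k$ and $l_i\le k-3$.

\begin{lemma}[Derivative bounds]\label{lem:deriv}
Suppose $|\Rm|\le1$ and \eqref{eq:sob} holds. Then each $\sup|\nabla^l\Rm|$ is bounded in terms of $S$ and bounds for the $|a_k|$, $k\ge2$.
\end{lemma}
\begin{proof}
The norm $\|\Rm\|_2$ is bounded by \eqref{eq:a2}. Assume that $\|\nabla^l\Rm\|_2\le C$ for $l\le n:=k-3$. By Hamilton's interpolation inequality \cite[Section 12]{Ham}, $\|\nabla^l\Rm\|_s\le C$ for $2\le s\le2n/l$, with $s=\infty$ allowed if $l=0$. Since $\sum l_i\le2n$, H\"older's inequality bounds each product in \eqref{eq:gilkey}. By induction, all derivatives are bounded in all $L^s$ with $2\le s<\infty$. Now use \eqref{eq:gauss}.
\end{proof}

\section{The Sobolev inequality}\label{sec:sob}

In this section neither the complex structure nor the class is fixed.

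\begin{theorem}[Spectral Sobolev bound]\label{thm:sob}
There is $S=S(\Lambda)$ such that every compact K\"ahler surface with spectrum $\Lambda$ satisfies \eqref{eq:sob}.
\end{theorem}

\subsection{A lower bound for the heat kernel}

\begin{proposition}\label{prop:log}
On every closed connected Riemannian $n$-manifold, for all $t>0$,
\[
 \int_M\log\bigl((4\pi t)^{n/2}H_t(x,x)\bigr)dV\ge\frac t6\int_MR\,dV-\frac{t^2}{120}\int_M|\Ric|^2dV .
\]
\end{proposition}
\begin{proof}
\step{Step 1: Fisher information.}
Write $\ell_t=\log H_t(x,y)$, and take all spatial derivatives in $y$. Put
\[
 \F_t(y):=\int_MH_t\,d\ell_t\otimes d\ell_t\,dV(x),\qquad \mathcal I(t):=\int_M\tr\F_t\,dV .
\]
Differentiating $\int H_t\,dV(x)=1$ twice gives $\int H_t\nabla^2\ell_t\,dV(x)=-\F_t$. The Bakry--\'Emery formula \cite{BE} and Jensen's inequality therefore give
\[
 \mathcal I'=-2\iint H_t\bigl(|\nabla^2\ell_t|^2+\Ric(\nabla\ell_t,\nabla\ell_t)\bigr)
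 \le-2\int\bigl(|\F_t|^2+\langle\Ric,\F_t\rangle\bigr).
\]
Use $|\F|^2\ge2\langle\F,B\rangle-|B|^2$ with $B=g/2t-\Ric/2$. This yields
$(t^2\mathcal I)'\le\int(\frac n2-tR+\frac{t^2}2|\Ric|^2)$.
For a fixed metric, $\mathcal I=O(1/t)$ as $t\downarrow0$ by the Li--Yau estimate. Hence
\begin{equation}\label{eq:fisher}
 \mathcal I(t)\le\int_M\Bigl(\frac n{2t}-\frac R2+\frac t6|\Ric|^2\Bigr)dV .
\end{equation}

\step{Step 2: Return to the diagonal.}
For $0<s<t$ put $\phi=s(1-s/t)$ and $\Psi(s):=\iint H_\phi\,\ell_s$. Since $\partial_s\ell_s=\Delta\ell_s+|\nabla\ell_s|^2$, integration by parts gives
\[
 \Psi'=\iint H_\phi\bigl(|\nabla\ell_s|^2-(1+\phi')\langle\nabla\ell_\phi,\nabla\ell_s\rangle\bigr)\ge-(1-s/t)^2\,\mathcal I(\phi).
\]
As $s\uparrow t$, $\Psi(s)\to\int\log H_t(x,x)$. As $s\downarrow0$, the parametrix and the two-sided Gaussian bounds for the fixed metric give $\Psi(s)=-\frac n2|M|(1+\log4\pi s)+o(1)$. By \eqref{eq:fisher},
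\[
 \Psi(t^-)-\Psi(s)\ge-\frac n2|M|\Bigl(\log\frac ts-1\Bigr)+\frac t6\int R-\frac{t^2}{120}\int|\Ric|^2+o(1).
\]
Adding the two expansions proves the proposition.
\end{proof}

\begin{corollary}[Faber--Krahn inequality of order $N$]\label{cor:FK}
There is $N=N(\Lambda)$ such that, for any metric with spectrum $\Lambda$, the $N$-th Dirichlet eigenvalue of a nonempty open set $U$ satisfies $\mu_N(U)\ge|U|^{-1/2}$.
\end{corollary}
\begin{proof}
Take $t=|U|^{1/2}\le V^{1/2}$ and $z=(4\pi t)^2H_t(x,x)$. The spectrum gives $\int z\le a_0+a_1t+Ct^2$. Proposition~\ref{prop:log} then gives $\int(z-1-\log z)\le Ct^2$. This integrand is nonnegative, and $z\le2+2(z-1-\log z)$. By domain monotonicity,
\[
 \sum_ke^{-t\mu_k(U)}\le\int_UH_t(x,x)\,dV\le C_1 .
\]
Any integer $N>eC_1$ has the required property.
\end{proof}

\subsection{A gradient inequality for K\"ahler metrics}

\begin{lemma}\label{lem:kahler}
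If $u\ge s>0$ is smooth on a compact K\"ahler surface, then, with $C$ absolute,
\[
 \int|\nabla\log u|^4\le C\int|\Ric|^2+Cs^{-2}\int(\Delta u)^2 .
\]
\end{lemma}
\begin{proof}
Work in unitary frames. Put $\ell=\log u$, $P=\ell_a\ell_{\bar a}$ and $B_{a\bar b}=u_{a\bar b}/u$, so that $\ell_{a\bar b}=B_{a\bar b}-\ell_a\ell_{\bar b}$. Write $\simeq$ for equality up to an error bounded by $C\int(|B|^2+|B|P+|\Ric|P)$. Expanding $\int(P\ell_{\bar a})_a=0$ gives
\[
 \int\ell_{ab}\ell_{\bar a}\ell_{\bar b}=-\int(\ell_{a\bar b}\ell_{\bar a}\ell_b+P\ell_{a\bar a})\simeq2\int P^2 .
\]
The Bochner formula gives $\int|\ell_{ab}|^2\simeq\int|\ell_{a\bar b}|^2\simeq\int P^2$. Therefore
\[
 0\le\int|\ell_{ab}-\ell_a\ell_b|^2\simeq-2\int P^2 ,
\]
and so $\int P^2\le C\int(|B|^2+|\Ric|^2)$. Finally, $\int|u_{a\bar b}|^2=\frac14\int(\Delta u)^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sob}}
\begin{proof}
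Let $S$ be the best constant in \eqref{eq:sob} for the given metric. The constants below are independent of $S$.

\step{Step 1: An extremal function.}
Let $S'$ be the best constant in $\|u\|_3^3\le S'\|u\|_{H^1}^2\|u\|_2$. Applying this inequality to the truncations $\min\{(|u|-2^k)_+,2^k\}$ and summing gives $S\le CS'$; see \cite{BCLS}. Take a nearly extremal $u$ and multiply the metric by $\|u\|_{H^1}^2/\|u\|_2^2\ge1$. In the new metric, $\|u\|_3^3\ge cS\|u\|_{H^1}^3$. We use this metric from now on. It satisfies \eqref{eq:sob}, \eqref{eq:sob0}, Corollary~\ref{cor:FK} and $\|\Ric\|_2\le C$, and has volume at least $V$.

The subcritical ratio $\|u\|_3/\|u\|_{H^1}$ has a smooth positive maximizer $f$. Normalize it so that
\[
 -\Delta f+f=f^2,\qquad v:=\int f^3=\|f\|_{H^1}^2 .
\]
Then $S^2v\le C$. We must bound $v$ from below, so assume that $v$ is small. We have
\[
 \int f=\int f^2\le v,\qquad\int f^4\le S^2v^2\le Cv,\qquad\int(\Delta f)^2\le Cv .
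\]
Also $\int_{\{f\le1/2\}}f^3\le v/2$, so H\"older's inequality gives $|\{f>1/2\}|\ge cv$.

\step{Step 2: Dyadic shells.}
Let $K=\lfloor\frac12\log_2(1/v)\rfloor$. For $1\le k\le K$ put
\[
 Z_k:=\{2^{-k-1}\le f<2^{-k}\},\qquad\sigma_k:=|Z_k|,\qquad e_k:=\int_{Z_k}|\nabla\log f|^2 .
\]
The flux $\mathcal J(s)=\int_{\{f=s\}}|\nabla f|=\int_{\{f<s\}}(f-f^2)$ is nondecreasing on $(0,1)$ and at most $v$. By the coarea formula, $e_k=\int_{2^{-k-1}}^{2^{-k}}\mathcal J(s)s^{-2}ds$. Thus
\[
 e_{k+1}\le2e_k,\qquad e_k\le2^kv\le\sqrt v,\qquad\sigma_k\le|\{f\ge2^{-K-1}\}|\le2\sqrt v .
\]
Apply \eqref{eq:sob0} to the function which is $0$ below $Z_k$, is $1$ above it, and is affine in $\log f$ on it. We get $c\sqrt v\le CSe_k$, hence $e_k\ge cv$.

Put $x_k=\sigma_k/e_k^2$. H\"older's inequality and Lemma~\ref{lem:kahler}, applied to $f+\sqrt v$, give
\begin{equation}\label{eq:sumx}
 \sum_{k=1}^Kx_k^{-1}\le\sum_{k=1}^K\int_{Z_k}|\nabla\log f|^4\le C\int|\nabla\log(f+\sqrt v)|^4\le C_2 .
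\end{equation}
In particular $y_k:=\log(C_2x_k)$ satisfies $0\le y_k\le CK$.

\step{Step 3: The $y_k$ are bounded on average.}
For $1<k<K$, let $\tilde\sigma_k$ and $\tilde e_k$ be the sums of $\sigma_i$ and $e_i$ over $|i-k|\le1$. Consider the possibly empty interval
\[
 W_k:=\bigl(2\sqrt{N\tilde\sigma_k},\ \sigma_k/(3\tilde e_k)\bigr)\subset[cv,Cv^{-1/2}].
\]
Let $\psi_k$ equal $1$ on $Z_k$ and decrease to zero across $Z_{k\pm1}$, affinely in $\log f$. If $t\in W_k$, its Rayleigh quotient is less than $1/t$, and $|\{\psi_k>0\}|<t^2/4N$. Indices congruent modulo three give disjoint sets $\{\psi_k>0\}$. If $t$ belonged to $3N$ intervals, we would obtain $U$ with $|U|<t^2/4$ and $\mu_N(U)<1/t$. This contradicts Corollary~\ref{cor:FK}. The lengths $L_k:=\int_{W_k}dt/t$ therefore satisfy $\sum L_k\le CK$.

Now $\tilde\sigma_k\le\tilde e_k^2\max_{|i-k|\le1}x_i$ and $\tilde e_k\le7e_{k-1}$. Taking the logarithm of the ratio of the endpoints of $W_k$ gives
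\begin{equation}\label{eq:rec}
 y_k\le b_k+\tfrac12\max_{|i-k|\le1}y_i,\qquad b_k:=L_k+2\log(7e_{k-1}/e_k)+C\ge0 .
\end{equation}
With $b_1:=y_1$ and $b_K:=y_K$, this holds for $1\le k\le K$. The logarithms telescope, so $\sum b_k\le CK$. Iterating \eqref{eq:rec} gives $y_k\le\sum_{n\ge0}2^{-n}\max_{|i-k|\le n}b_i$. Hence $\sum y_k\le6\sum b_k\le CK$.

By Jensen's inequality, $\sum x_k^{-1}\ge cK$. Together with \eqref{eq:sumx}, this bounds $K$. Thus $v\ge c$ and $S\le C$.
\end{proof}

\section{Comparison with a reference metric}\label{sec:class}

Let $g$ be a K\"ahler metric on $(M,J)$ with spectrum $\Lambda$. Let $\hat g$ be a second K\"ahler metric, with $(J,\hat g)$ in a fixed $C^\infty$-compact family. Constants may depend on that family. Unlabelled norms and integrals refer to $g$. Put
\[
 \tau:=\tr_\omega\hat\omega,\qquad F:=\log(\omega^2/\hat\omega^2),\qquad\Gamma:=\nabla-\hat\nabla .
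\]
We regard $\Gamma$ as a section of the holomorphic bundle $\Lambda^{1,0}\otimes\operatorname{End}T^{1,0}$. The formula for the Ricci form and the Chern--Lu formulas \cite{Lu} give
\begin{gather}
 |\Delta F|\le|R|+C\tau,\qquad\Delta\log\tau\ge-C|\Ric|-\hat C\tau,\label{eq:CL}\\
 \Delta\tau\ge c|\Gamma|_{g,\hat g}^2-C|\Ric|\tau-C\tau^2.\label{eq:CL2}
\end{gather}
In \eqref{eq:CL2}, the upper index of $\Gamma$ is measured by $\hat g$. If $\hat g$ has nonpositive holomorphic sectional curvature, Royden's lemma \cite{Roy} allows $\hat C=0$.

\subsection{A level-set estimate}
The following estimate of Trudinger type requires no smallness.

\begin{lemma}\label{lem:level}
Let $w\ge0$ be continuous, with $|\{w>A\}|\le V/2$. Suppose that on $\{w>0\}$ the function $w$ and a vector field $\beta$ are smooth, and
\[
 \dv(\nabla\log w+\beta)\ge-h-b^2/w^2,\qquad|\beta|\le b/w,
\]
where $h,b\ge0$ and $\|h\|_2,\|b\|_2\le A$. Then $\|w\|_4\le C(A)$. If $b=0$, then $\|w\|_p\le C(A,p)$ for all $p<\infty$.
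\end{lemma}
\begin{proof}
Dividing $w$ and $b$ by $A$, assume $|\{w>1\}|\le V/2$. Put $u=\log w$ and $L=1+8S_0(1+A)$. For $k\ge0$ let $U_k=\{u>kL\}$ and
\[
 m_k:=|U_k|^{1/2},\qquad r_k:=\|h\|_{L^2(U_k\setminus U_{k+1})},\qquad d_k:=\int_{U_k}b^2e^{-2u}.
\]
Testing with $\psi=\min\{1,(u/L-k)_+\}$ gives
\[
 \frac L2\int|\nabla\psi|^2\le\int_{U_k}h+2d_k\le r_km_k+Am_{k+1}+2d_k .
\]
By \eqref{eq:sob0}, $m_{k+1}\le S_0\int|\nabla\psi|^2$. Our choice of $L$ therefore gives $m_{k+1}\le r_km_k+d_k$. Since $\sum r_k^2\le A^2$, a product of $n$ of the $r_k$ with distinct indices is at most $\pi_n:=(A/\sqrt n)^n$, where $\pi_0=1$. Hence
\[
 m_k\le\pi_km_0+\sum_{i<k}\pi_{k-1-i}\,d_i .
\]
The $\pi_n$ decay faster than any exponential, which settles the case $b=0$. In general $\sum e^{2kL}d_k\le C\|b\|_2^2$. Thus $\sum e^{2kL}m_k\le C$, which bounds $\|w\|_4$.
\end{proof}

\subsection{The trace estimate in a fixed class}

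\begin{proposition}[Trace estimate]\label{prop:trace}
Fix $J$, and let $\omega=\hat\omega+\ddc\varphi$. Suppose that $(M,J)$ has nonnegative Kodaira dimension, or that $I(\varphi)\le B$. Then
\begin{equation}\label{eq:tau}
 \|\tau\|_p\le C_p\qquad\text{for every }p<\infty .
\end{equation}
\end{proposition}
\begin{proof}
Normalize $\sup\varphi=0$. Since the classes agree, $\int\tau=2V$.

\step{Step 1: The mean of the potential.}
We claim that $\|\varphi\|_1\le C$. If $I(\varphi)\le B$, this follows from the standard bound $\int|\varphi|\,\hat\omega^2\le C$.

Otherwise fix a nonzero $\sigma\in H^0(M,K_M^m)$ with $m\ge1$, and put
\[
 w:=|\sigma|_g^{2/m}=|\sigma|_{\hat g}^{2/m}e^{-F}.
\]
The integral $\int w\,dV$ is a positive constant independent of the metric, and $\Delta\log w=R$ where $w>0$. Lemma~\ref{lem:level} gives $\|w\|_2\le C$. By Cauchy--Schwarz, $w\ge c$ on a set of volume at least $c$. On that set $F\le C$. By \eqref{eq:green} and \eqref{eq:CL}, $\|F-\bar F\|_1\le C$. Consequently the entropy $\bar F$ is at most $C$.

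Tian's estimate \cite{Tian} gives $\int e^{-\alpha\varphi}\hat\omega^2\le C$ for a uniform $\alpha>0$. This says $\int e^{-\alpha\varphi-F}dV\le C$. Jensen's inequality yields $-\alpha\bar\varphi\le\bar F+C$, proving the claim.

\step{Step 2: The trace.}
Since $\Delta\varphi=4-2\tau\le4$, \eqref{eq:gauss} gives
\[
 -\varphi=-P_1\varphi+\int_0^1P_t\Delta\varphi\,dt\le C .
\]
By \eqref{eq:CL}, $\Delta(\log\tau-\hat C\varphi)\ge-C|\Ric|-C$. Apply Lemma~\ref{lem:level} to $\tau e^{-\hat C\varphi}$, whose integral is bounded.
\end{proof}

\subsection{Bounds in fixed coordinates}
Fix finitely many relatively compact real coordinate charts covering $M$. In each, put
\[
 \mathcal N(g):=|\partial g|_g^4+|\partial^2g|_g^2 ,
\]
where all indices of the coordinate derivatives are contracted using $g$. The measure $\mathcal N(g)dV_g$ is unchanged by affine coordinate changes and by constant rescaling of $g$.

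\begin{proposition}[Coordinate bounds]\label{prop:coord}
Assume \eqref{eq:tau}; the classes of $\omega$ and $\hat\omega$ may differ. Then $\|\Gamma\|_4\le C$, and in each chart
\begin{equation}\label{eq:coord}
 \int(|g|^p+|g^{-1}|^p)\,dx\le C_p\quad(p<\infty),\qquad\int\mathcal N(g)\,dV\le C .
\end{equation}
\end{proposition}
\begin{proof}
We have $e^{-F}\le\tau^2$, and $\int e^{-F}dV$ is the volume of $\hat g$. As above, $F\le C$ on a set of volume at least $c$, and $\|F-\bar F\|_1\le C$. Hence $|\{F>C\}|\le V/2$. Since $\|\Delta F\|_2\le C$, Lemma~\ref{lem:level} bounds $e^F$ in every $L^p$. The identities $\tr_{\hat\omega}\omega=e^F\tau$ and $dV_{\hat g}=e^{-F}dV$ now give the first part of \eqref{eq:coord}.

Integrating \eqref{eq:CL2} then gives $\|\Gamma\|_1\le C$. Write $\nabla=\nabla'+\nabla''$ by type. The tensor $\nabla''\Gamma$ is, up to sign, the difference of the two curvature tensors. Thus $\|\nabla''\Gamma\|_2\le C$. Where $\Gamma\ne0$, write $\partial_a\log|\Gamma|^2=\xi_a+\zeta_a$, with
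\[
 \xi_a=\langle\nabla_a\Gamma,\Gamma\rangle/|\Gamma|^2,\qquad\zeta_a=\langle\Gamma,\nabla_{\bar a}\Gamma\rangle/|\Gamma|^2 .
\]
Differentiating and commuting derivatives gives
\begin{align*}
 \operatorname{Re}\nabla_{\bar a}(\xi_a-\zeta_a)
 &\ge-C|\Ric|+\frac{|\nabla'\Gamma|^2-|\nabla''\Gamma|^2}{|\Gamma|^2}-|\xi|^2+|\zeta|^2\\
 &\ge-C|\Ric|-|\nabla''\Gamma|^2/|\Gamma|^2 .
\end{align*}
As $\xi-\zeta=\partial\log|\Gamma|^2-2\zeta$, Lemma~\ref{lem:level} applies with $w=|\Gamma|$ and $b=C|\nabla''\Gamma|$. So $\|\Gamma\|_4\le C$. The Bochner formula gives
\[
 \int|\nabla'\Gamma|^2\le\int|\nabla''\Gamma|^2+C\int|\Ric||\Gamma|^2\le C .
\]
Let $\Gamma_0$ be the Christoffel symbols of $g$ in a chart, viewed as a tensor there. They differ from $\Gamma$ by those of $\hat g$. The first part of \eqref{eq:coord} thus gives $\|\Gamma_0\|_4+\|\nabla\Gamma_0\|_2\le C$. Finally, $\mathcal N(g)\le C(|\Gamma_0|^4+|\nabla\Gamma_0|^2)$.
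\end{proof}

\section{Continuity of the heat invariant $a_2$}\label{sec:a2}

This section does not use the K\"ahler condition.

\begin{theorem}[No loss of curvature energy]\label{thm:noloss}
Let $g_j$ be smooth metrics on $M$ with spectrum $\Lambda$ which satisfy \eqref{eq:sob} and \eqref{eq:coord} uniformly. After passing to a subsequence,
\begin{equation}\label{eq:UI}
 \lim_{L\to\infty}\sup_j\int_{\{|\Rm(g_j)|>L\}}|\Rm(g_j)|^2dV_{g_j}=0 .
\end{equation}
\end{theorem}

\subsection{A renormalized spectral density}
Let $0<c_*\le1/4$; its value is fixed after Lemma~\ref{lem:short}. Choose a real function $f$ with $f(0)=1$ such that $s\mapsto f(s^2)$ is Schwartz and has Fourier transform supported in $(-c_*,c_*)$. Writing $\beta=\alpha(1-\alpha)$, put
\[
 f_1(y):=\int_y^\infty f,\qquad f_2(y):=\int_y^\infty f_1,\qquad w(y):=\int_0^1\beta f_1(\beta y)\,d\alpha .
\]
The Fourier transforms of $f_1(s^2)$ and $w(s^2)$ are supported in the same interval. Substituting $\beta y$ as a variable near $\alpha=0,1$ shows that $y^2w(y)$ is smooth in $1/y$ at infinity. Thus
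\begin{equation}\label{eq:symbols}
 f(y)=x^3\Phi(x),\qquad w(y)=x\,\Omega(x),\qquad x=(1+y)^{-1},\quad y\ge0,
\end{equation}
for some $\Phi,\Omega\in C_c^\infty(\R)$.

For a smooth metric $g$, let $k_g$ be the kernel of $f(-\Delta_g)$ on the diagonal. Define the signed measure
\[
 \Theta_g:=\bigl((4\pi)^2k_g-f_2(0)-w(-\Delta_g)R_g\bigr)dV_g .
\]
It has the following properties.
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item Its density at $x$ depends only on the metric in $B_g(x,c_*)$, and vanishes for $\R^4$.
\item For a fixed smooth metric, $\Theta_{\rho^{-2}g}=(\Q(g)+o(1))dV_g$ locally uniformly as $\rho\downarrow0$.
\item If $g$ has spectrum $\Lambda$, then $\Theta_{\rho^{-2}g}(M)$ depends only on $\Lambda$ and $\rho$, and tends to $a_2$ as $\rho\downarrow0$.
\end{enumerate}
Property (D1) is finite propagation speed \cite{CGT}. For (D2), the Hadamard parametrix \cite[Chapter 17]{Hor} gives
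\[
 (4\pi)^2f(-\rho^2\Delta)(x,x)=f_2(0)\rho^{-4}+\tfrac16f_1(0)R\rho^{-2}+\Q+\tfrac1{30}\Delta R+o(1),
\]
while $w(0)=f_1(0)/6$ and $w'(0)=-1/30$. Property (D3) follows from (D2) and $\int w(-\Delta)R=w(0)\int R$.

The next lemma says that $\Theta$ is quadratic near a flat metric, even for perturbations with no pointwise bound. Let $T=\R^4/100\,\mathbb Z^4$, and write $\|h\|_\X=\|h\|_{L^{p_0}}+\|\partial h\|_{L^3}$, using Euclidean norms and measure.

\begin{lemma}[Quadratic estimate]\label{lem:quad}
There is an absolute $p_0<\infty$ with the following property. Let $g,\bar g$ be smooth metrics on $T$ with
\[
 \|g^{-1}\|_{L^{p_0}}\le A,\qquad\eta:=\|g-\bar g\|_\X\le1,\qquad\bar\eta:=\|\bar g-\delta\|_{C^3}\le1/10 .
\]
Then the total variation satisfies $|\Theta_g-\Theta_{\bar g}|(T)\le C(A,f)\,\eta(\eta+\bar\eta)$.
\end{lemma}
\begin{proof}
\step{Step 1: The first variation at $\delta$ vanishes.}
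By (D1) we may compute on $\R^4$, one Fourier mode at a time. A mode with frequency $\xi\ne0$ is the sum of a Lie derivative, a transverse trace-free tensor and a conformal variation. Lie derivatives and constant modes give zero by diffeomorphism invariance. The transverse trace-free part gives zero by invariance under the rotations fixing $\xi$.

Consider the variation $2e^{i\xi\cdot x}\delta$, and put $y=|\xi|^2$. The variation of $-\Delta$ sends $e^{i\zeta\cdot x}$ to $(2\xi\cdot\zeta-2|\zeta|^2)e^{i(\zeta+\xi)\cdot x}$. By the divided difference formula, the variation of $(4\pi)^2k_g\,dV_g$ is $e^{i\xi\cdot x}dx$ times
\begin{align*}
 &\pi^{-2}\int_0^1\!\!\int_{\R^4}f'(|\zeta+\alpha\xi|^2+\beta y)\,(2\xi\cdot\zeta-2|\zeta|^2)\,d\zeta\,d\alpha\\
 &\qquad=\int_0^1\bigl(4f_2(\beta y)+2\alpha(1+\alpha)yf_1(\beta y)\bigr)d\alpha=4f_2(0)+6yw(y).
\end{align*}
The last step uses the symmetry $\alpha\mapsto1-\alpha$ and the integration by parts
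$\int_0^1f_2(\beta y)d\alpha=f_2(0)-\frac y2\int_0^1(1-4\beta)f_1(\beta y)d\alpha$.
The variations of $dV$ and $R$ are $4e^{i\xi\cdot x}dx$ and $6ye^{i\xi\cdot x}$. So the three terms cancel.

Put $h=g-\bar g$. It remains to show that the increment of each of the three terms of $\Theta$ equals its first variation at $\delta$ in the direction $h$, up to $O(\eta(\eta+\bar\eta))$ in $L^1$.

\step{Step 2: The resolvent.}
Put $m=\sqrt{\det g}$, $\mathbf a=\operatorname{diag}(mg^{-1},m)$ and $Du=(\partial u,u)$. On $L^2(dx)$ define
\[
 G:=(D^*\mathbf aD)^{-1},\qquad X:=m^{1/2}Gm^{1/2}.
\]
Then $X=m^{1/2}(1-\Delta_g)^{-1}m^{-1/2}$. Bars refer to $\bar g$, and $b:=\mathbf a-\bar{\mathbf a}$. Every algebraic function of $g$ used below grows, with its derivatives, at most polynomially in $|g|$ and $|g^{-1}|$. For large $p_0$, its first-order Taylor expansion at $\bar g$ has linear part $O(\eta)$ and remainder $O(\eta^2)$ in $L^{100}$. This already handles the term $f_2(0)dV$.

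Let $\mathcal S^r$ denote the Schatten classes and $\langle\partial\rangle=(1-\Delta_\delta)^{1/2}$. The Kato--Seiler--Simon inequality \cite[Chapter 4]{Sim} gives $\|W\langle\partial\rangle^{-1/2}\|_{\mathcal S^{12}}\le C\|W\|_{12}$. Also $\bar G$ is bounded from $H^{-1/2}$ to $H^{3/2}$, and $\langle\partial\rangle^{-1}\in\mathcal S^6$. Factor a matrix function $E$ into two $L^{12}$ factors. H\"older's inequality for Schatten norms then gives
\begin{equation}\label{eq:KSS}
 \begin{aligned}
 \|W_1\bar GW_2\|_{\mathcal S^3}&\le C\|W_1\|_{12}\|W_2\|_{12},\\
 \|W_1\bar GD^*ED\bar GW_2\|_{\mathcal S^3}&\le C\|W_1\|_{12}\|E\|_6\|W_2\|_{12}.
 \end{aligned}
\end{equation}
These multilinear maps change by $O(\bar\eta)$ when $\bar g$ is replaced by $\delta$. The resolvent identity reads
\[
 G=\bar G-\bar GD^*bD\bar G+\bar GD^*b\,(DGD^*)\,bD\bar G .
\]
The operator $\mathbf a^{1/2}DGD^*\mathbf a^{1/2}$ is an orthogonal projection. So the last term lies between $0$ and $\bar GD^*b\mathbf a^{-1}bD\bar G$, and $\|b\mathbf a^{-1}b\|_6\le C\eta^2$. Multiply by $m^{1/2}$ on both sides and apply \eqref{eq:KSS}. If $X_\delta'h$ is the first variation at $\delta$, we obtain in $\mathcal S^3$
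\begin{equation}\label{eq:X}
 X-\bar X=X_\delta'h+O(\eta(\eta+\bar\eta)),\qquad X'_\delta h=O(\eta),\qquad\bar X-X_\delta=O(\bar\eta).
\end{equation}

\step{Step 3: The kernel.}
Write $\Phi(X)=\int\hat\Phi(s)e^{isX}ds$. Duhamel's formula shows that this is a $C^2$ function of the self-adjoint operator $X$ in operator norm, with bounded derivatives. The same holds for $\Omega(X)$. Hence $X\mapsto X^3\Phi(X)$ is $C^2$ from $\mathcal S^3$ to $\mathcal S^1$, with derivatives bounded on bounded sets. By \eqref{eq:symbols}, its diagonal is $mk_g$. Taking the diagonal is a contraction from $\mathcal S^1$ to $L^1$. Thus \eqref{eq:X} gives the required expansion of $k_g\,dV_g$.

\step{Step 4: The curvature term.}
We have $m\,w(-\Delta_g)R=\mathcal W_g(mR)$, where $\mathcal W_g=m^{1/2}\Omega(X)m^{1/2}G$. In coordinates,
\[
 mR=\partial\bigl(A_1(g)\partial g\bigr)+A_2(g)(\partial g,\partial g)
\]
with algebraic coefficients. Let $Y=W^{-1,7/3}(T)$. It contains $L^{28/19}$, and $28/19<3/2$. H\"older's inequality gives, in $Y$,
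\[
 mR-\bar m\bar R=R_\delta'h+O(\eta(\eta+\bar\eta)),\qquad R_\delta'h=O(\eta),\qquad\bar m\bar R=O(\bar\eta).
\]
The operator $\bar G$ maps $Y$ to $W^{1,7/3}$. Furthermore,
\[
 m^{1/2}(G-\bar G)=-\bigl(m^{1/2}GD^*\mathbf a^{1/2}\bigr)\bigl(\mathbf a^{-1/2}bD\bar G\bigr).
\]
The first factor is a component of the projection above, so has norm at most one. The second has norm $O(\eta)$ from $Y$ to $L^2$. With \eqref{eq:X}, this shows that $\mathcal W_g-\mathcal W_{\bar g}=O(\eta)$ and $\mathcal W_{\bar g}-\mathcal W_\delta=O(\bar\eta)$ as maps $Y\to L^1$. The increment of the curvature term is therefore $\mathcal W_\delta R'_\delta h+O(\eta(\eta+\bar\eta))$, as required.
\end{proof}

\subsection{Adapted ellipsoids}
Let $g_j$ be as in Theorem~\ref{thm:noloss}. By \eqref{eq:coord} and H\"older's inequality, they are bounded in $W^{2,q}$ for every $q<2$. Pass to a subsequence converging weakly in these spaces to $g$. Then $g_j\to g$ in $W^{1,s}$ for $s<4$, and $g_j^{\pm1}\to g^{\pm1}$ in every $L^p$. By weak lower semicontinuity, $g$ satisfies \eqref{eq:coord}. In a chart, write $\nu=\mathcal N(g)dV_g$. Inequality \eqref{eq:sob0} passes to $g$, for $u\in W^{1,3}$ supported in a set of volume less than $V/2$.

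Fix $q<2$ with $W^{2,q}\subset\X$. Next fix $p_1$ large enough for the applications of H\"older's inequality below. Last, fix a small $\eps>0$. Since $\nu$ is absolutely continuous, every point has coordinate balls $O'\Subset O$ around it with $\nu(O)\le\eps$ and $|O|<V/2$.

For positive matrices let $\mathbf d(A,B)=(\sum\log^2\mu_i)^{1/2}$, where $\mu_i$ are the eigenvalues of $A^{-1}B$. This is the $GL_4$-invariant distance, so $|\nabla\mathbf d(g,A)|_g\le|\partial g|_g$ for constant $A$.

\begin{definition}
An ellipsoid $E=\{y:|y-x|_A<\rho\}$ with centre $x\in O'$ and radius $\rho$ is \emph{adapted} if at least half of its Lebesgue measure lies in $\{y\in O:\mathbf d(g(y),A)\le1\}$.
\end{definition}

For such $E$ we have $c\rho^4|A^{-1}|^4\le\int_O|g^{-1}|^4dV_g\le C$. Its Euclidean diameter is thus at most $C\rho^{1/2}$, and $11E\subset O$ for small $\rho$. We use the \emph{normalized coordinates} $y=x+\rho A^{-1/2}z$, in which $sE=B_s$. The metrics $\rho^{-2}g$ and $\rho^{-2}g_j$ in these coordinates are denoted by $\tilde g$ and $\tilde g_j$.

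\begin{lemma}[Geometry of adapted ellipsoids]\label{lem:ell}
If $\eps$ is small, the following hold for all small $\rho$ and all adapted $E$ of radius $\rho$. The constants are independent of $\eps$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|\tilde g^{\pm1}\|_{L^{p_1}(B_{10})}\le C_3$.
\item There is an affine function $\ell$, with values in symmetric matrices, such that $\mathbf d(\ell(0),\delta)\le2$ and
$\|\tilde g-\ell\|_{\X(B_8)}+|\partial\ell|^2\le C\nu(8E)^{1/2}$.
\item Every Lebesgue point $x\in O'$ of $g$ with $g(x)>0$ is the centre of an adapted ellipsoid of radius $\rho$.
\item If $E'$ is adapted, with radius $\rho$ and matrix $A'$, and $8E\cap8E'\ne\emptyset$, then $\mathbf d(A,A')\le C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $u=\mathbf d(\tilde g,\delta)$ and $u_1=(\min\{u,3\}-1)_+$. Where $u<3$, the metric is uniformly equivalent to $\delta$. Hence $\|\partial u_1\|_{L^4(B_{11})}\le C\eps^{1/4}$. Since $u_1=0$ on half of $B_1$, its full $W^{1,4}(B_{11})$ norm obeys the same bound. Now $W^{1,4}(S^3)\subset C^0$. So for some $s\in(10,11)$, the trace of $u$ on $\partial B_s$ is less than $2$.

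For $k\ge2$, the function $\min\{1,(u-k)_+\}$ on $B_s$ therefore extends by zero to a $W^{1,3}$ function. Let $m_k$ be the $\tilde g$-volume of $B_s\cap\{u\ge k\}$. By \eqref{eq:sob0} and H\"older's inequality,
\[
 m_{k+1}\le S_0^2\eps\,(m_k-m_{k+1}).
\]
As $m_2-m_3\le C$, we get $m_k\le C(S_0^2\eps)^{k-2}$. Since $|\tilde g^{\pm1}|\le Ce^u$ and $dz\le e^udV_{\tilde g}$, this proves (i).

(ii) By (i), $\|\partial^2\tilde g\|_{L^q(B_8)}+\|\partial\tilde g\|_{L^2(B_8)}^2\le C\nu(8E)^{1/2}$. Let $\ell$ have the same mean and mean gradient as $\tilde g$, and apply the Sobolev--Poincar\'e inequality. In particular, $\tilde g$ is within $C\eps^{1/4}$ of $\ell(0)$ in $L^1(B_8)$. Adaptedness then gives $\mathbf d(\ell(0),\delta)\le2$.

(iii) The choice $A=g(x)$ works for all sufficiently small radii, depending on $x$. Suppose there is an adapted ellipsoid of radius $r\le\rho$ at $x$. By the last observation, each $\{|z|_{\ell(0)}<s\}\subset B_8$ with $1\le s\le2$ is adapted and has radius $sr$. Repeating this finitely often, we reach $\rho$.

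(iv) Let $\psi$ be a standard cutoff, equal to one on $8E$ and supported in $9E$. By (i), $\|\nabla\psi\|_8\le C$ in the metric $\rho^{-2}g$. By (i) for $E'$, we get $\|\partial\psi\|_{L^6(B_9)}\le C$ in the normalized coordinates of $E'$. There $\psi=1$ at a point of $B_8$. By Morrey's inequality, $\psi>0$ on a ball of radius $c$. Thus $9E\cap9E'$ has $\rho^{-2}g$-volume at least $c$. By (i), the part of this set where $\mathbf d(g,A)>k$ or $\mathbf d(g,A')>k$ has volume at most $Ce^{-k}$. Taking $k$ large gives $\mathbf d(A,A')\le2k$.
\end{proof}

To use (D1), we need to know that the possibly concentrating metrics $g_j$ have no short path out of an ellipsoid.

\begin{lemma}[No short exits]\label{lem:short}
There is $c_0>0$ such that, if $E$ is adapted of small radius $\rho$ and $\|\tilde g_j^{\pm1}\|_{L^{p_1}(B_{10})}\le C_3+1$, then the $\rho^{-2}g_j$-distance from $E$ to $M\setminus2E$ is at least $c_0$.
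\end{lemma}
\begin{proof}
Work in the metric $\rho^{-2}g_j$. Let $\gamma$ be a minimizing geodesic from a point of $E$ to a point outside $2E$. By \eqref{eq:gauss}, $\int_\gamma H_t(\cdot,y)\,ds\le Ct^{-3/2}$ for every $y$ and $t\le1$. Jensen's inequality gives
\[
 \|P_th\|_{L^{7/4}(\gamma)}\le Ct^{-6/7}\|h\|_{L^{7/4}(M)} .
\]
Let $\psi$ be a standard cutoff, equal to one on $E$ and supported in $2E$, and put $\phi=|\nabla\psi|^2$. On $B_2$, both $\phi$ and $|\Delta\phi|$ are bounded by a polynomial in $|\tilde g_j^{\pm1}|$ times $1+\mathcal N(\tilde g_j)^{1/2}$. They are therefore bounded in $L^{7/4}(M)$, by \eqref{eq:coord}. From $\phi=P_1\phi-\int_0^1P_t\Delta\phi\,dt$ we get $\|\phi\|_{L^{7/4}(\gamma)}\le C$. Hence $1\le\int_\gamma|\nabla\psi|\le C\operatorname{length}(\gamma)^{5/7}$.
\end{proof}

Nothing in this subsection depends on $f$. We now set $c_*=\min\{1/4,c_0/2\}$.

\subsection{Proof of Theorem~\ref{thm:noloss}}
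\begin{proof}
Let $\rho\downarrow0$ along a sequence. Volumes refer to $g$. Cover $M$ by finitely many of the balls $O'$, and first work in one of them.

\step{Step 1: Cells.}
For a small fixed $\theta>0$, choose a maximal family of adapted ellipsoids $E_i$ of radius $\rho$ with the $\theta E_i$ disjoint. Lemma~\ref{lem:ell}(i) gives $c\rho^4\le|\theta E_i|\le|8E_i|\le C\rho^4$, so the family is finite. By (iii) and (iv), the $E_i$ cover almost all of $O'$, and the $8E_i$ have bounded overlap. Partition $\bigcup E_i$ into Borel sets $D_i$ with $\theta E_i\subset D_i\subset E_i$.

Choose $j=j(\rho)$ so large that, for every $E_i$ in every ball of the cover, Lemma~\ref{lem:short} applies and $\|\tilde g_j-\tilde g\|_{\X(B_8)}\le\rho^3$. Put
\[
 \Theta^\rho:=\Theta_{\rho^{-2}g_j},\qquad\vartheta_\rho:=\sum_i\frac{\Theta^\rho(D_i)}{|D_i|}\mathbf 1_{D_i}.
\]

\step{Step 2: Uniform integrability.}
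Fix $i$ and take $\ell$ from Lemma~\ref{lem:ell}(ii). Every first-order jet of a metric is the jet of a flat metric. More precisely, there is a quadratic map $\Psi(z)=\ell(0)^{1/2}z+O(|\partial\ell||z|^2)$ with $\|\Psi^*\delta-\ell\|_{C^1(B_8)}\le C|\partial\ell|^2$. For small $\eps$ it embeds $B_8$ with uniformly controlled inverse. In the coordinates $\Psi$, the metric $\tilde g_j$ is within $C(\nu(8E_i)^{1/2}+\rho^3)$ of $\delta$ in $\X$.

Interpolate linearly between $\tilde g_j$ and $\delta$ on $\Psi(B_3\setminus B_2)$, to obtain a metric on $T$. By (D1) and Lemma~\ref{lem:short}, this does not change $\Theta^\rho$ on $E_i$. Lemma~\ref{lem:quad}, with $\bar g=\delta$, gives
\begin{equation}\label{eq:dom}
 |\Theta^\rho|(E_i)\le C\bigl(\nu(8E_i)+\rho^6\bigr).
\end{equation}
The operators $\mathcal A_\rho h=\sum_i|D_i|^{-1}(\int_{8E_i}h\,dV_g)\mathbf 1_{D_i}$ are uniformly bounded on $L^1$ and on $L^\infty$. By \eqref{eq:dom}, $|\vartheta_\rho|\le C\mathcal A_\rho(1+\mathcal N(g))$. Splitting the fixed integrable function $\mathcal N(g)$ into a bounded part and a part small in $L^1$ shows that the $\vartheta_\rho$ are uniformly integrable.

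\step{Step 3: Pointwise convergence.}
At almost every $x\in O'$, the $W^{2,q}$ metric $g$ has a quadratic Taylor polynomial $g_x$ such that
\[
 \|(g-g_x)(x+\rho\,\cdot)\|_{W^{2,q}(B_r)}=o(\rho^2)\quad\text{for each fixed }r;
\]
see \cite[Section 3.4]{Zie}. Its coefficients are the weak derivatives of $g$ at $x$. Fix such a point, and let $D_i$ be its cell. Compare $E_i$ with the adapted ellipsoid having centre $x$ and matrix $g(x)$. By Lemma~\ref{lem:ell}(iv), the matrix $A_i$ of $E_i$ stays in a compact set. Adaptedness then improves this to $\mathbf d(A_i,g(x))\le2$ for small $\rho$.

Use normal coordinates for $g_x$ at $x$, dilated by $\rho^{-1}$. Transplant $\rho^{-2}g_j$ and $\rho^{-2}g_x$ to $T$, using the same cutoff between $2E_i$ and $3E_i$. Neither density changes on $E_i$. Lemma~\ref{lem:quad} applies with $\eta=o(\rho^2)$ and $\bar\eta=O(\rho^2)$. Together with (D2), it gives
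\[
 \Theta^\rho(D_i)=\Theta_{\rho^{-2}g_x}(D_i)+o(\rho^4)=\bigl(\Q(g)(x)+o(1)\bigr)|D_i| .
\]
Thus $\vartheta_\rho\to\Q(g)$ almost everywhere on $O'$, and in $L^1(O')$ by Step 2.

\step{Step 4: Strong convergence of curvature.}
The diameters of the cells tend to zero, and $\sum_i|\Theta^\rho|(D_i)\le C$ by \eqref{eq:dom}. Hence $\int\chi\,d\Theta^\rho\to\int\chi\Q(g)dV_g$ for every $\chi\in C_c(O')$. Sum over a partition of unity and use (D3). We obtain
\begin{equation}\label{eq:energy}
 \int_M\Q(g)\,dV_g=a_2=\int_M\Q(g_j)\,dV_{g_j}\qquad\text{for all }j.
\end{equation}

Fix a smooth metric $\hat g$. Transport $\Rm(g_j)$ to $(TM,\hat g)$ by the positive self-adjoint bundle isometry, and multiply by $(dV_{g_j}/dV_{\hat g})^{1/2}$. Call the result $T_j$, and define $T_\infty$ from $g$ in the same way. The $T_j$ are bounded in $L^2(\hat g)$. They converge weakly to $T_\infty$, because curvature is affine in second derivatives and all other factors converge strongly. Since $\Q$ is positive definite, \eqref{eq:energy} is convergence of an equivalent Hilbert norm. So $T_j\to T_\infty$ in $L^2$, and the $|T_j|^2$ are uniformly integrable.

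The sets in \eqref{eq:UI} have $g_j$-volume at most $C/L^2$. By \eqref{eq:coord}, their $\hat g$-volumes tend to zero uniformly in $j$. This proves \eqref{eq:UI}.
\end{proof}

\section{Smooth compactness}\label{sec:end}

\begin{proposition}[Compactness criterion]\label{prop:crit}
Let $(J_j,\hat g_j)$ be K\"ahler structures on $M$ converging smoothly to a K\"ahler structure. Let $g_j$ be $J_j$-K\"ahler metrics with spectrum $\Lambda$ which satisfy \eqref{eq:tau} uniformly. Then a subsequence of $g_j$ converges smoothly to a K\"ahler metric with spectrum $\Lambda$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:sob}, Proposition~\ref{prop:coord} and Theorem~\ref{thm:noloss}, we may assume \eqref{eq:UI}. Put $Q_j=\max\{1,\sup|\Rm(g_j)|\}$. The metrics $Q_jg_j$ satisfy \eqref{eq:sob}, and their heat invariants are $Q_j^{2-k}a_k$. Lemma~\ref{lem:deriv} bounds all their curvature derivatives. If $Q_j>1$, the rescaled curvature exceeds $1/2$ on a ball of radius $c$. By \eqref{eq:gauss} and scale invariance,
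\[
 \int_{\{|\Rm(g_j)|>Q_j/2\}}|\Rm(g_j)|^2dV_{g_j}\ge c .
\]
Thus \eqref{eq:UI} bounds $Q_j$, and hence every $\sup|\nabla^l\Rm(g_j)|$.

In \eqref{eq:CL}, the right-hand sides are now bounded in $L^4$. Use $u=P_1u-\int_0^1P_t\Delta u\,dt$ and $\|P_t\|_{4\to\infty}\le Ct^{-1/2}$ for $u=\log\tau$ and $u=F$. Both are bounded above, so $g_j$ and $\hat g_j$ are uniformly equivalent.

The tensor $\Gamma_j$ is bounded in $L^4$, and $\bar\partial\Gamma_j$ is the difference of the curvatures. The operator $\bar\partial$ on sections has injective symbol. Elliptic estimates for $(J_j,\hat g_j)$ bound $\Gamma_j$ in every $W^{1,p}$. If $\Gamma_j$ is bounded in every $W^{k,p}$, so is $\Rm(g_j)$, and then $\Gamma_j$ is bounded in every $W^{k+1,p}$. Hence all $\hat g_j$-derivatives of $g_j$ are bounded, and a subsequence converges smoothly. The K\"ahler condition and each eigenvalue pass to the limit.
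\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:var}\textup{(III)}]
Given a sequence in the set, pass to a subsequence whose classes converge to a K\"ahler class. Choose smoothly convergent K\"ahler representatives $\hat\omega_j$ with positive limit; in (III), take $\hat\omega_j=\hat\omega$. Propositions~\ref{prop:trace} and~\ref{prop:crit} give a smoothly convergent subsequence. The conditions on the class and on $I$ are closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}\textup{(I)}]
The invariants $a_0$ and $a_1$ determine $[\omega]^2$ and $K_M\cdot[\omega]$.

Suppose $\hat g$ has nonpositive holomorphic sectional curvature. Since $K_M$ is big, $CK_M-[\hat\omega]$ is pseudoeffective for some $C$. Hence $\int\tau=[\hat\omega]\cdot[\omega]$ is bounded. As $\hat C=0$ in \eqref{eq:CL}, Lemma~\ref{lem:level} gives \eqref{eq:tau}. Apply Proposition~\ref{prop:crit}.

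Suppose instead that there is no negative curve. Then $M$ is minimal and $K_M^2>0$. By the Hodge index theorem, the classes in question lie in a compact subset of the positive cone. By Buchdahl \cite{Buc} and Lamari \cite{Lam}, a class in that cone is K\"ahler if it is positive on all curves of negative self-intersection. So the whole cone is K\"ahler, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}\textup{(II)}]
Write the torus as $\mathbb C^2/L$, in linear coordinates for which the standard form $\hat\omega$ represents $[\omega]$. Then $L$ has covolume $V$, $\int\tau=2V$, and $\Delta\log\tau\ge-C|\Ric|$. Lemma~\ref{lem:level} gives \eqref{eq:tau}, with constants independent of $L$.

For $0\ne k\in L^*$ let $\chi=e^{2\pi i\langle k,x\rangle}$, and let $\chi_0$ be its mean for $g$. Its Dirichlet integral is the pairing of $\omega$ with a constant $(1,1)$-form. It therefore has the flat value $4\pi^2|k|^2V$. By the Poincar\'e inequality for $g$ and $e^{-F}\le\tau^2$,
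\[
 V=\int(\chi-\chi_0)\chi^{-1}dV_{\hat g}\le\|\chi-\chi_0\|_2\,\|e^{-F}\|_2\le C|k| .
\]
By Mahler's criterion, the lattices $L^*$, and hence the lattices $L$, lie in a compact set. Given a sequence, choose a subsequence with convergent bases and pull back to $\R^4/\mathbb Z^4$ by the corresponding linear maps. The flat K\"ahler structures then converge, and Proposition~\ref{prop:crit} applies.
\end{proof}

\end{document}
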